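\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\Box$\medskip}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Inapproximability of Rectangular Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If an $n$-vertex graph has a rectangular dual, then it has one on an $O(n)\times O(n)$ grid. We show that efficient algorithms cannot guarantee much less, even on graphs that pack almost perfectly. For every $\alpha\in[0,1]$ and $\eps>0$, it is NP-hard to distinguish graphs that have a rectangular dual of width at most $n^{\alpha+\eps}$ and height at most $n^{1-\alpha+\eps}$ from graphs all of whose duals have both width and height at least $n^{1-\eps}$. Hence minimum area and minimum height are NP-hard to approximate within $n^{1-\eps}$, and minimum perimeter within $n^{1/2-\eps}$. Both exponents are optimal.

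The hard instances are internally triangulated and have a unique embedding. The bounds also hold for layouts that may contain gaps, and for rectangular drawings of plane graphs of maximum degree three. They answer the questions of Buchsbaum, Gansner, Procopiuc, and Venkatasubramanian on duals and on approximation in general graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A {\em rectangular dual} of a graph is a dissection of a rectangle into smaller rectangles, one for each vertex, in which two rectangles abut exactly when their vertices are adjacent. Rectangular duals model floorplans in VLSI and architecture, and they underlie rectangular cartograms. It is well understood which graphs have them \cite{KK85}, and linear-time algorithms construct them on a grid of size $O(n)\times O(n)$ \cite{He93,KH97}. One graph may have exponentially many combinatorially different duals, however, and an application usually wants a small one.

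Buchsbaum, Gansner, Procopiuc, and Venkatasubramanian \cite{BGPV08} studied area minimization for the more general {\em rectangular layouts}, which may leave gaps between the rectangles. They proved the problem NP-hard and gave an $O(n)$-approximation. They then asked how hard it is to approximate the area, whether a single dimension is easier to approximate, and whether even NP-hardness persists for duals. They had reason to doubt the last point. Their reduction packs loosely attached components into gaps, and a triangulated graph has neither.

We answer these questions with one theorem about duals. The graphs in it are {\em irreducible triangulations}: triangulations of a quadrangle with no separating triangle.

\begin{theorem}
\label{thm:main}
Fix $\alpha\in[0,1]$ and $\eps>0$. Given an irreducible triangulation $G$ on $n$ vertices, it is NP-hard to distinguish between the following cases.
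\begin{enumerate}
\item $G$ has a rectangular dual of width at most $n^{\alpha+\eps}$ and height at most $n^{1-\alpha+\eps}$.
\item Every rectangular layout of $G$, and so every rectangular dual, has both width and height at least $n^{1-\eps}$.
\end{enumerate}
\end{theorem}

In the first case the area is close to the trivial lower bound $n$, at an aspect ratio of our choice. In the second, both dimensions are close to the upper bound that holds for all graphs.

\subsection{Relationship to Prior Work}

The combinatorial type of a dual is recorded by a {\em regular edge labeling}, which gives the direction of each contact. Once the labeling is fixed, the smallest dual is found by longest-path computations \cite{He93,KH97}. The difficulty therefore lies entirely in choosing the labeling. N\"ollenburg, Prutkin, and Rutter \cite{NPR13} proved NP-hardness results for this choice when the input also prescribes bounds on the lengths of the contacts. Our inputs are plain graphs. We know of no published inapproximability result for duals or for layouts.

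The labelings of an irreducible triangulation form a distributive lattice \cite{Fusy09}. Eppstein, Mumford, Speckmann, and Verbeek \cite{EMSV12} describe its elements by flipping numbers and decompose graphs along separating 4-cycles. Using this structure, Eppstein and Mumford \cite{EM09} find in polynomial time a dual that obeys given constraints on the directions of its contacts. Our {\em types} play the role of flipping numbers modulo four, and our {\em upright} condition is a constraint of their kind. Such constraints alone thus cannot encode a hard problem. In our instances the hardness comes from the lengths of the paths that a labeling creates.

In orthogonal graph drawing, Patrignani \cite{Pat01} showed that compacting a planar drawing of fixed shape is NP-hard. Bannister, Eppstein, and Simons \cite{BES12} obtained polynomial inapproximability for compaction when edges may cross. We borrow from \cite{BGPV08} the use of {\em ladders} to force a long dimension. Composing an instance with itself is a standard way to amplify a gap \cite{GJ79}.

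\subsection{Our Results}

Theorem \ref{thm:main} has the following consequences.
\begin{itemize}
\item The minimum area of a rectangular dual is NP-hard to approximate within $n^{1-\eps}$. So are the minimum height and the minimum length of the shorter side. The minimum perimeter and the minimum length of the longer side are NP-hard to approximate within $n^{1/2-\eps}$. The known linear-time algorithms match these exponents.
\item The same bounds hold for rectangular layouts, even of 3-connected graphs.
\item The same bounds hold for rectangular drawings, and for bend-minimum orthogonal drawings, of plane graphs of maximum degree three.
\item Unless NP has quasi-polynomial-time algorithms, the minimum area cannot be approximated within $n/2^{(\log n)^{1/2+\gamma}}$ for any $\gamma>0$.
\end{itemize}

The proof starts from a triangulated grid in which each cell is a vertex of degree four. We prescribe, up to a half turn, how the rectangle of each cell is oriented. This leaves one free bit for each of several long paths of cells, called wires. We route the wires through a periodic maze that encodes an instance of set splitting. An unsplit set forces a staircase that climbs in each of $N$ periods. If all sets are split, every staircase is confined to two periods. We then substitute the construction into its own cells. The inner copies are so wide that turning one on its side is too costly, which enforces the prescribed orientations. Each level of substitution multiplies both the size and the gap by roughly $N$, and this gives the optimal exponent.

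\paragraph{Paper Outline.}
Section \ref{sec:defn} gives definitions and the operations that we use to combine graphs. Section \ref{sec:grid} analyzes the duals of triangulated grid regions, and Section \ref{sec:maze} builds the maze. Section \ref{sec:hard} proves Theorem \ref{thm:main} and its corollaries. Section \ref{sec:conc} lists open problems.

\section{Definitions}
\label{sec:defn}

A {\em rectangular layout} of a graph assigns to its vertices axis-parallel rectangles with disjoint interiors, so that two rectangles share a segment of positive length exactly when their vertices are adjacent. It is a {\em rectangular dual} if the rectangles tile a rectangle and no four meet in a point. Coordinates are integers. Width, height, area, and perimeter refer to the bounding box. We use the same name for a vertex and its rectangle.

An {\em irreducible triangulation} is a simple plane graph with an outer 4-cycle $L,T,R,B$ (clockwise) and at least one inner vertex, in which every inner face is a triangle and every 3-cycle bounds a face. Such a graph is 3-connected and has a rectangular dual \cite{KK85}.

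\begin{definition}[Floorplan]
A {\em floorplan} of an irreducible triangulation $G$ is a rectangular dual of $G-\{L,T,R,B\}$ in which the rectangles along the left, top, right, and bottom sides are exactly the inner neighbors of $L$, $T$, $R$, and $B$, respectively.
\end{definition}

We let the four sides of the box stand for the outer vertices. Adding a frame of unit thickness turns a floorplan into a rectangular dual of $G$ that is larger by 2 in each dimension.

Let $w(G)$ and $h(G)$ be the least width and the least height of a floorplan, minimized separately. We say that $G$ {\em fits in} $W\times H$ if one floorplan has width at most $W$ and height at most $H$. Any order-preserving change of the $x$- or $y$-coordinates preserves a floorplan. So a floorplan can be stretched to any larger size, and an $n$-vertex graph $G$ fits in $n\times h(G)$.

The next lemma is folklore, and we prove it in Appendix \ref{app:proofs}. Applied to the outer cycle, it shows that every layout of $G$ contains a rotated or reflected floorplan.

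\begin{lemma}
\label{lem:cycle}
Let $C$ be a 4-cycle with at least one vertex inside it in an irreducible triangulation $G$. In every rectangular layout of $G$, the vertices inside $C$ tile a rectangle. Its four sides are covered by the four vertices of $C$, one side each, in cyclic order.
\end{lemma}

The {\em junction graph} $G^\circ$ has a node for each inner face of $G$ and an arc dual to each inner edge. Its inner faces correspond to the inner vertices of $G$. A floorplan is a drawing of $G^\circ$, and we use the following standard way to produce one \cite{He93,KH97,Tam87}; see also \cite[Ch.~5]{DETT99}.

\begin{fact}
\label{fact:draw}
Give each arc of $G^\circ$ an axis direction. Suppose that the arcs at each node of degree three form a T consistent with the embedding, that the arcs dual to edges at $T$ and $B$ are horizontal, and that those dual to edges at $L$ and $R$ are vertical. Suppose also that each inner face has four right angles and otherwise only straight angles. Then $G$ has a floorplan with these directions. Its height can be taken to be the largest number of vertical arcs on an {\em ascent}, that is, a walk in $G^\circ$ that uses vertical arcs only upward.
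\end{fact}

We combine irreducible triangulations in three ways.

The {\em transpose} $F^\top$ is $F$ with the names of the outer vertices shifted by one position. This exchanges width and height.

The {\em concatenation} $F|F'$ identifies the two vertices $T$, the two vertices $B$, and the vertex $R$ of $F$ with the vertex $L$ of $F'$, merging parallel edges. We write $F^r$ for the concatenation of $r$ copies of $F$. The {\em ladder} $\Lambda_r$ has $r$ inner vertices, which form a path from $L$ to $R$ and are all adjacent to $T$ and $B$.

\begin{lemma}
\label{lem:concat}
We have $w(\Lambda_r)=r$ and $h(\Lambda_r)=1$. Also, $w(F|F')\ge w(F)+w(F')$ and $h(F|F')\ge\max\{h(F),h(F')\}$. If $F$ fits in $W\times H$ and $F'$ fits in $W'\times H$, then $F|F'$ fits in $(W+W'+1)\times H$.
\end{lemma}
\begin{proof}
An inner vertex adjacent to $T$ and $B$ spans the full height. So a floorplan of $\Lambda_r$ is a row of $r$ rectangles. Likewise, the floorplans of $F|F'$ are those obtained by placing equally tall floorplans of $F$ and $F'$ on the two sides of one rectangle.
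\end{proof}

The third operation is substitution. Let $M$ be an irreducible triangulation with an independent set of inner vertices of degree four, called {\em cells}. For each cell, two opposite neighbors are designated as its {\em poles}. In a floorplan, a cell has exactly one neighbor on each side. The cell is {\em upright} if its poles are its top and bottom neighbors, in either order. The floorplan is {\em upright} if all cells are.

The graph $M[F]$ is obtained by deleting each cell and gluing a copy of $F$ into the resulting quadrangle, with $T$ and $B$ at the poles. The outer cycle of $F$ and the neighborhoods of the cells are chordless, so $M[F]$ and $F|F'$ are again irreducible triangulations.

\begin{lemma}
\label{lem:subst}
\begin{enumerate}
\item Every floorplan of $M[F]$ refines a floorplan of $M$ in which each upright cell has height at least $h(F)$ and each other cell has height at least $w(F)$.
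\item If $M$ has an upright floorplan of height at most $H$, then $h(M[F])\le H\cdot h(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem:cycle}, the inner vertices of each copy of $F$ tile a rectangle, and they form a rotated or reflected floorplan of $F$. Merge them into one rectangle. The width of that floorplan of $F$ runs vertically exactly when the cell is not upright.

(2) Multiply all $y$-coordinates by $h(F)$. Fill each cell with a minimum-height floorplan of $F$, reflected as needed and scaled to fit. The vertical scale factor is an integer. Each side of the cell is covered by a single neighbor, so the contacts are correct and no four rectangles meet. Finally, replace the $x$-coordinates by integers in the same order.
\end{proof}

\section{Floorplans of Grid Regions}
\label{sec:grid}

We use compass directions in the grid, and the words left, right, up, and down in floorplans. The grid cell $(p,q)$ is the unit square centered at the integer point $(p,q)$; it lies in column $p$ and row $q$. Corners of cells are {\em lattice points}. Two cells are {\em adjacent} if they share a side.

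A {\em corridor} $D$ is the set of cells between two lattice paths that take unit steps north and east and meet only at their common endpoints. The path to the northwest is the {\em upper path}, and the other is the {\em lower path}.

Define a graph $G(D)$ as follows. Take the lattice points and the sides of the cells of $D$. Add a vertex in each cell, joined to its four corners. Join a new vertex $T$ to every point of the upper path, and a new vertex $B$ to every point of the lower path. Let $L$ and $R$ be the southwest and northeast endpoints of the paths.

The grid is bipartite, and the two paths have no chords. So every 3-cycle consists of a cell and one of its sides, or of $T$ or $B$ and a step of the corresponding path. Hence $G(D)$ is an irreducible triangulation.

\subsection{Types}

Fix a floorplan of $G(D)$ and a cell $z$. The four sides of the grid cell correspond to the four triangles at $z$, and hence to the four corners of the rectangle $z$, in the same cyclic order. Associate with those corners the diagonal directions $45^\circ$ (upper right), $135^\circ$, $225^\circ$, and $315^\circ$. There is then an angle $\theta(z)$ such that the side with outward normal $\nu$ corresponds to the corner in direction $\nu+\theta(z)$. Write $\theta(z)=90^\circ\tau-45^\circ$, and call $\tau\in\mathbb{Z}_4$ the {\em type} of $z$. We abbreviate the types $\pm1$ to $\pm$.

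A side of the cell is {\em upper} if it corresponds to one of the two top corners, and {\em lower} otherwise. The four possibilities are these.
\begin{center}
\begin{tabular}{c|r|l|l}
type & $\theta$ & upper sides & top neighbor\\ \hline
$0$ & $-45^\circ$ & north, west & northwest lattice point\\
$+$ & $45^\circ$ & north, east & northeast lattice point\\
$-$ & $-135^\circ$ & south, west & southwest lattice point\\
$2$ & $135^\circ$ & south, east & southeast lattice point
\end{tabular}
\end{center}

Let $e=uv$ be a side of $z$ with outward normal $\nu$. The {\em connector} of $e$ is the segment shared by $u$ and $v$ in the floorplan. It starts at the corner of $z$ that corresponds to $e$, and it extends one of the two sides of the rectangle at that corner. Its direction is therefore $\nu+\theta(z)\pm45^\circ$. Let $\tp(z)$ and $\bt(z)$ be the $y$-coordinates of the top and bottom of $z$.

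\begin{lemma}
\label{lem:local}
Every floorplan of $G(D)$ has the following properties.
\begin{enumerate}
\item The types of adjacent cells differ by $0$ or $\pm1$ modulo $4$.
\item A side on the upper path is upper for its cell. A side on the lower path is lower for its cell.
\item Let $e$ be the common side of cells $z$ and $z'$. If $e$ is upper for $z$ and lower for $z'$, then $\tp(z)\le\bt(z')$. If it is upper for both, then $\tp(z)=\tp(z')$. If it is lower for both, then $\bt(z)=\bt(z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The direction of the connector from $z$ to $z'$ equals both $\nu+\theta(z)\pm45^\circ$ and $\nu+\theta(z')\pm45^\circ$.

(2) The connector of a side on the upper path is vertical and ends on the top of the box. It thus leaves the cell from a top corner. The lower path is symmetric.

(3) A connector leaves a top corner upward or horizontally, and it leaves a bottom corner downward or horizontally. Apply this at both ends.
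\end{proof}

\subsection{Wires and Signs}

A {\em wiring} of $D$ is a family of disjoint simple paths of cells, called {\em wires}. Each wire consists of horizontal and vertical runs whose end cells have two even coordinates, and no wire cell has a side on the boundary of $D$. Distinct wires are then never adjacent. The remaining cells form the {\em background}.

The poles of a background cell are its northwest and southeast lattice points. The poles of a wire cell are its northeast and southwest lattice points. By the table, a floorplan is upright exactly when the background cells have even type and the wire cells have odd type.

\begin{lemma}
\label{lem:signs}
In an upright floorplan, every background cell has type $0$. All cells of one wire have the same type, $+$ or $-$, which we call the {\em sign} of the wire.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}(1), adjacent cells whose types have equal parity have equal types. This proves the claim for wires.

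A side on the upper path is a north or west side of its cell, and a side on the lower path is a south or east side. By Lemma \ref{lem:local}(2), a cell with a side on the boundary cannot have type $2$, so it has type $0$. The wires form a finite forest in the lattice $2\mathbb{Z}^2$. A forest does not separate the plane, so the non-wire cells of the infinite grid are connected under adjacency. Each background cell is therefore joined, through background cells of $D$, to a cell with a side on the boundary.
\end{proof}

Conversely, give each wire an arbitrary sign and give the background type $0$. The table then declares each side of each cell upper or lower. A {\em move} goes from a cell to an adjacent one. It is {\em allowed} unless the common side is lower for the first cell and upper for the second. A {\em walk} is a sequence of allowed moves. From the table we read off the following rule.
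\begin{equation}
\label{eq:moves}
\begin{array}{l}
\text{A move east is allowed only if one of its two cells has type $+$.}\\
\text{A move south is allowed only if one of its two cells has type $-$.}
\end{array}
\end{equation}

\begin{lemma}
\label{lem:realize}
Suppose that for some choice of signs, every walk visits at most $J$ distinct cells. Then $G(D)$ has an upright floorplan of height at most $2J+1$.
\end{lemma}
\begin{proof}
We assign directions to the arcs of $G(D)^\circ$. Regard $\theta(z)$ as a real number in $\{-135^\circ,-45^\circ,45^\circ\}$. The four arcs around $z$ form a rectangle oriented according to $\theta(z)$. The arcs dual to edges at $T$ and $B$ are horizontal.

For each side $e$, choose a multiple $\theta(e)$ of $90^\circ$ that differs by exactly $45^\circ$ from $\theta(z)$ for each cell $z$ of $D$ at $e$. The connector of $e$ leaves $z$ in direction $\nu+\theta(e)$, where $\nu$ is the outward normal. If the two cells at $e$ have different types, then one has type $0$, and $\theta(e)$ must be the mean of their angles. Otherwise there are two choices, and we take the one that makes the connector vertical. Note that a connector between two cells is horizontal exactly when $e$ is upper for both or lower for both.

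We check the hypotheses of Fact \ref{fact:draw}. Each connector extends a side of a cell's rectangle. The connectors of boundary sides lead vertically to the top or bottom of the box. So all nodes of degree three are T-shaped. The first and last cells have type $0$, so the arcs dual to edges at $L$ and $R$ are vertical. The face of each cell is a rectangle.

It remains to check the face of a lattice point $v\ne L,R$. Traverse it counterclockwise. For each cell $z$ at $v$, we arrive along the connector of one side $e'$, follow one side of the rectangle $z$, and leave along the connector of the next side $e''$. The two left turns are
\[
45^\circ+\theta(z)-\theta(e')\qquad\text{and}\qquad 45^\circ+\theta(e'')-\theta(z).
\]
Each is $0^\circ$ or $90^\circ$, and their sum is $90^\circ+\theta(e'')-\theta(e')$. If $v$ is an interior lattice point, the sum over its four cells telescopes to $360^\circ$.

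If $v$ is on the boundary, it has $c\in\{1,2,3\}$ cells, and its two boundary sides have $\theta\in\{0^\circ,-90^\circ\}$. The total turn between their connectors is within $90^\circ$ of $c\cdot90^\circ$, so it lies in $[0^\circ,360^\circ]$. These two connectors are traversed in opposite vertical directions, so the total is $180^\circ$. The top or bottom of the box supplies two more right angles. Fact \ref{fact:draw} now gives a floorplan with the prescribed types.

Consider an ascent. Between its first and last vertical arcs, it avoids the top and bottom of the box, so it uses only sides of the cells' rectangles and connectors between cells. The connector of a move that is not allowed points downward. The cells met by the ascent therefore form a walk. Between consecutive vertical arcs, the ascent is on a maximal horizontal segment that contains the top or bottom of one of these cells. These segments are distinct, so there are at most $2J$ of them. The ascent thus has at most $2J+1$ vertical arcs.
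\end{proof}

We confine walks as follows. A {\em fence} is a lattice path through $D$ from one boundary path to the other, made of unit steps north and east, such that
\begin{itemize}
\item no north step is a side of a cell of type $+$, and
\item no east step is a side of a cell of type $-$.
\end{itemize}
A move from the left of a fence to its right would go east across a north step or south across an east step. By (\ref{eq:moves}), no such move is allowed.

Call the direction from $L$ to $R$ {\em forward}. A fence from the lower path to the upper path has the earlier part of $D$ on its left, so no walk crosses it forward. A fence from the upper path to the lower path has the later part on its left, so no walk crosses it backward.

\section{A Maze for Set Splitting}
\label{sec:maze}

An instance of {\em set splitting} consists of $m\ge1$ nonempty subsets of $\{1,\ldots,k\}$, each of size at most three. It is {\em splittable} if the elements can be given signs so that every set contains both signs. Deciding this is NP-complete \cite[Problem SP4]{GJ79}, \cite{Lov73}. Put
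\[
s=4k+4\qquad\text{and}\qquad K=160\,m s^2 .
\]

\begin{theorem}
\label{thm:maze}
Given an instance of set splitting and an integer $N\ge1$, one can construct in time polynomial in $K$ and $N$ an irreducible triangulation $M$, with cells and poles, that has at most $KN$ vertices and the following properties.
\begin{enumerate}
\item If the instance is splittable, then $M$ has an upright floorplan of height at most $K$.
\item Otherwise, every upright floorplan of $M$ has cells $z_1,\ldots,z_N$ with $\tp(z_i)\le\bt(z_{i+1})$ for all $i<N$.
\end{enumerate}
\end{theorem}

It is essential that $K$ does not depend on $N$.

\subsection{Construction}

We take $M=G(D)$ for a corridor $D$ with one wire for each element $j\in\{1,\ldots,k\}$. The corridor is made of rectangular blocks, each described in its own coordinates. Wire $j$ enters each block from the west in row $4j$. See Figure \ref{fig:blocks}.

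\begin{itemize}
\item The {\em gate} $\Gamma_i$ has columns $1,\ldots,2s$ and rows $1,\ldots,s-1$. Wire $i$ runs straight along row $4i$. Every other wire $j$ runs along row $4j$, except for the detour
\[
(4j,4j),\quad(4j,4j-2),\quad(4j+4,4j-2),\quad(4j+4,4j).
\]
The origin of the next block is at $(2s,0)$.

\item The {\em fold} has columns $1,\ldots,3s$ and rows $1,\ldots,3s-1$. Wire $j$ follows the polygonal path
\[
(1,4j),\ (3s-4j,4j),\ (3s-4j,2s-4j),\ (s-4j,2s-4j),\ (s-4j,2s+4j),\ (3s,2s+4j).
\]
These paths are nested and disjoint. The origin of the next block is at $(3s,2s)$.

\item The {\em hinge} has columns and rows $1,\ldots,s-1$. Wire $j$ follows $(1,4j)$, $(s-4j,4j)$, $(s-4j,s-1)$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.135]
\draw[gray] (0.5,0.5) rectangle (32.5,15.5);
\draw[very thick] (0.5,4)--(4,4)--(4,2)--(8,2)--(8,4)--(32.5,4);
\draw[very thick] (0.5,8)--(32.5,8);
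\draw[very thick] (0.5,12)--(12,12)--(12,10)--(16,10)--(16,12)--(32.5,12);
\node[left] at (0,4) {\small $1\ (+)$};
\node[left] at (0,8) {\small $2\ (-)$};
\node[left] at (0,12) {\small $3\ (+)$};
\draw[red,thick,dashed,->] (2.5,0.5)--(2.5,2.5)--(6.5,2.5)--(6.5,10.5)--(14.5,10.5)--(14.5,15.5);
\begin{scope}[shift={(32,0)}]
\draw[gray] (0.5,0.5) rectangle (48.5,47.5);
\foreach \t in {4,8,12}
 \draw[very thick] (0.5,\t)--(48-\t,\t)--(48-\t,32-\t)--(16-\t,32-\t)--(16-\t,32+\t)--(48.5,32+\t);
\draw[red,thick,dashed,->] (0.5,18.5)--(38.5,18.5)--(38.5,26.5)--(46.5,26.5)--(46.5,30.5)--(48.5,30.5);
\end{scope}
\end{tikzpicture}
\caption{The gate $\Gamma_2$ followed by a fold, for $k=3$. Wires are solid. The dashed paths are the fences of Lemma \ref{lem:fences} for the signs shown.}
\label{fig:blocks}
\end{figure}

For a set $\{a_1<\cdots<a_r\}$ of the instance, a {\em period} consists of the gates $\Gamma_{a_1},\ldots,\Gamma_{a_r}$ followed by a fold. The {\em first half} of $D$ consists of $N$ consecutive periods for the first set, then $N$ for the second set, and so on. In the very first gate, the wires begin in column $2$. The hinge follows the first half.

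The reflection $\mu(p,q)=(s-q,s-p)$, in the coordinates of the hinge, maps the hinge and each of its wires to itself. The {\em second half} of $D$ is the image of the first half under $\mu$. It is attached to the north side of the hinge.

The result is a corridor. All offsets are even and no wire cell has a side on the boundary, so the wires form a wiring. A period has fewer than $15s^2$ cells. Hence $D$ has at most $31ms^2N$ cells, and $M$ has at most $5\cdot31ms^2N+2\le KN$ vertices.

The reflection $\mu$ is an automorphism of $M$. It fixes $T$ and $B$, exchanges $L$ and $R$, and preserves wires and poles. It exchanges north with west and east with south, so in the table it fixes type $0$ and exchanges $+$ with $-$. This has two consequences.
\begin{itemize}
\item Reflecting an upright floorplan left to right and renaming its rectangles by $\mu$ gives an upright floorplan with all signs reversed.
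\item The map $\mu$ takes the walks for one choice of signs to the walks for the opposite choice.
\end{itemize}

\subsection{Lower Bound}

Write $z\prec z'$ if $\tp(z)\le\bt(z')$. This relation is transitive.

\begin{lemma}
\label{lem:stairs}
Suppose that in an upright floorplan the wires of some set $\{a_1<\cdots<a_r\}$ of the instance all have sign $+$. Then there are cells $z_1\prec\cdots\prec z_N$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:local}(3) and the table give three rules.
\begin{enumerate}
\item If $(p,q)$ and $(p+1,q)$ have type $+$, then $(p,q)\prec(p+1,q)$.
\item If $(p,q)$ and $(p,q+1)$ have types in $\{0,+\}$, then $(p,q)\prec(p,q+1)$.
\item If $(p,q)$ and $(p-1,q+2)$ have type $0$, and $(p,q+1)$ and $(p-1,q+1)$ have type $-$, then $(p,q)\prec(p-1,q+2)$. Indeed,
\[
\tp(p,q)=\tp(p,q+1)\le\bt(p-1,q+1)=\bt(p-1,q+2).
\]
\end{enumerate}
By the first rule, a $\prec$-chain can ride east along a horizontal run of a wire with sign $+$. By the other two, it can climb north wherever all wires are horizontal, losing at most one column for each run that it crosses.

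Let $z_i$ be the cell $(2,4a_1)$ of the first gate in the $i$th period for this set in the first half. We show that $z_i\prec z_{i+1}$.

Wire $a_1$ is straight in $\Gamma_{a_1}$, so we can ride it from $z_i$ to column $2s$. All wires are straight in columns $s+1,\ldots,2s$ of a gate. If $r>1$, we climb there to wire $a_2$, losing fewer than $k$ columns, and ride that wire to the end of $\Gamma_{a_2}$. Continuing in this way, we enter the fold on wire $a_r$ and ride to its cell $(2s,4a_r)$.

In columns $s,\ldots,2s$ of the fold, wire $j$ consists of three horizontal runs, in rows $4j$, $2s-4j$, and $2s+4j$. We climb to row $2s+4a_1$. On the way we cross $(k-a_r)+k+(a_1-1)<2k$ runs, so we stay within these columns. We are now on the last run of wire $a_1$, and we ride it east to $z_{i+1}$.
\end{proof}

If the instance is not splittable, then in every upright floorplan the wires of some set all have the same sign. After applying $\mu$ if necessary, this sign is $+$. Lemma \ref{lem:stairs} then gives Theorem \ref{thm:maze}(2).

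\subsection{Upper Bound}

\begin{lemma}
\label{lem:fences}
For any choice of signs, the following hold in the first half of $D$.
\begin{enumerate}
\item If wire $i$ has sign $-$, then each gate $\Gamma_i$ contains a fence from the lower path to the upper path.
\item Each fold contains a fence from the upper path to the lower path.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a cell {\em flanks} a lattice path if one of its sides is on the path. Let $Q(x,y)$ be the square of side $4$ with southwest corner $(x-\frac32,y-\frac32)$. Its west side is flanked by columns $x-2,x-1$ and its east side by columns $x+2,x+3$, both in rows $y-1,\ldots,y+2$. Its south side is flanked by rows $y-2,y-1$ and its north side by rows $y+2,y+3$, both in columns $x-1,\ldots,x+2$.

Suppose that only one wire flanks the boundary of $Q(x,y)$, and that it does not flank the north side. A fence can then pass from the southwest corner to the northeast corner in each of two cases.
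\begin{itemize}
\item If the wire has sign $-$, go north and then east.
\item If the wire has sign $+$ and does not flank the east side, go east and then north.
\end{itemize}

(1) The squares $Q(4j,4j)$, for $j=1,\ldots,k$, lie corner to corner. Wires below wire $j$ stay in rows at most $4j-4$. Within columns at most $4j+3$, wires above it stay in rows at least $4j+4$. So only wire $j$ flanks $Q(4j,4j)$, and it does not flank the north side. If $j\ne i$, its detour also avoids the east side. Since wire $i$ has sign $-$, every square can be passed. We join $(\frac52,\frac12)$ on the lower path to the first square, and the last square to $(4k+\frac52,s-\frac12)$ on the upper path, by north steps. No wire flanks these steps.

(2) The squares $Q(3s-4j,2s-4j)$, for $j=k,\ldots,1$, lie corner to corner. They lead from $(2s+\frac52,s+\frac52)$ to $(3s-\frac32,2s-\frac32)$. At the cell $(3s-4j,2s-4j)$, wire $j$ has one arm to the west and one to the south, so it flanks neither the north nor the east side of its square. No other wire flanks that square. Hence every square can be passed. We join $(\frac12,s+\frac52)$ on the upper path to the first square, and the last square to $(3s+\frac12,2s-\frac32)$ on the lower path, by east steps. No wire flanks these steps either.
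\end{proof}

Suppose that the instance is splittable, and give the wires the signs of a splitting. Every set has an element of sign $-$. By Lemma \ref{lem:fences}, every period of the first half contains a fence that no walk crosses forward and a fence that no walk crosses backward. So no walk visits cells on both sides of such a period. The opposite signs also form a splitting, so by the symmetry $\mu$ the same holds for the periods of the second half.

A walk therefore meets at most two periods and the hinge, and it visits at most $31s^2$ cells. Lemma \ref{lem:realize} gives an upright floorplan of height at most $62s^2+1\le K$. This completes the proof of Theorem \ref{thm:maze}.

\section{Hardness of Approximation}
\label{sec:hard}

\subsection{Amplifying the Gap}

Theorem \ref{thm:maze} concerns only upright floorplans. The following recursion removes this restriction and also raises the gap to a power. With $M$ as in that theorem, define
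\[
G_0=\Lambda_N,\qquad G_j=M[G_{j-1}]\ \big|\ \Lambda_{N^{j+1}}\quad(j\ge1).
\]

\begin{lemma}
\label{lem:amplify}
The graph $G_j$ has at least $N^{j+1}$ and at most $(2KN)^{j+1}$ vertices, and $w(G_j)\ge N^{j+1}$. If the instance is splittable, then $h(G_j)\le K^j$. Otherwise, $h(G_j)\ge N^j$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is clear. For $j\ge1$, the ladder gives the lower bounds on the size and the width. The number of vertices is at most $KN(2KN)^j+N^{j+1}+1\le(2KN)^{j+1}$.

If the instance is splittable, Theorem \ref{thm:maze}(1) and Lemmas \ref{lem:concat} and \ref{lem:subst}(2) give $h(G_j)\le K\cdot h(G_{j-1})\le K^j$.

Suppose that it is not splittable. Take a floorplan of $M[G_{j-1}]$ and the floorplan of $M$ given by Lemma \ref{lem:subst}(1). If some cell is not upright, that cell alone has height at least $w(G_{j-1})\ge N^j$. If all cells are upright, Theorem \ref{thm:maze}(2) gives $N$ cells lying one above another, each of height at least $h(G_{j-1})\ge N^{j-1}$. In both cases the height is at least $N^j$. Lemma \ref{lem:concat} carries this bound over to $G_j$.
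\end{proof}

\subsection{Arbitrary Aspect Ratios}

\noindent{\bf Proof of Theorem \ref{thm:main}.~}
Let $d=\lceil3/\eps\rceil$, $a=\lfloor\alpha d\rfloor$, and $b=d-a$. Given an instance of set splitting, take $N=(4K)^{d+1}$. Then $(2KN)^{j+1}\le N^{j+2}/4$ and $K^j+1\le N$ for all $j\le d$. Define
\[
X=\Big((G_a^\top)^{N^b}\Big)^{\!\top},\qquad Y=(G_b^\top)^{N^a},\qquad G=X|Y .
\]
Thus $X$ is a vertical stack of $N^b$ copies of $G_a$, and $Y$ is a row of $N^a$ copies of $G_b$, each turned on its side. By Lemma \ref{lem:amplify}, the number $n$ of vertices of $G$ satisfies
\[
N^d\le n\le N^{d+2}.
\]
Since $d$ is a constant, $G$ can be built in polynomial time.

Suppose that the instance is splittable. For $j\le d$, the graph $G_j$ fits in $(N^{j+2}/4)\times K^j$. By Lemma \ref{lem:concat}, $X$ fits in $(N^{a+2}/4)\times N^{b+1}$ and $Y$ fits in $N^{a+1}\times(N^{b+2}/4)$. Concatenating them and adding a frame gives a rectangular dual of $G$ of width at most $N^{a+2}$ and height at most $N^{b+2}$. Moreover,
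\[
N^{a+2}\le n^{(a+2)/d}\le n^{\alpha+\eps}
\qquad\text{and}\qquad
N^{b+2}\le n^{(b+2)/d}\le n^{1-\alpha+\eps}.
\]

Suppose that the instance is not splittable. Lemmas \ref{lem:concat} and \ref{lem:amplify} give
\[
h(G)\ge N^b\,h(G_a)\ge N^d\qquad\text{and}\qquad w(G)\ge N^a\,h(G_b)\ge N^d.
\]
Every layout of $G$ contains a rotated or reflected floorplan. Both of its dimensions are therefore at least $N^d\ge n^{d/(d+2)}\ge n^{1-\eps}$.
\hfill$\Box$\medskip

The lower bounds use integrality only to know that every rectangle has width and height at least $1$. So the theorem also holds for real coordinates with a prescribed minimum side length.

\subsection{Consequences}

\begin{corollary}
\label{cor:approx}
Fix $\eps>0$. For rectangular duals of irreducible triangulations, and also for their rectangular layouts, it is NP-hard to approximate
\begin{enumerate}
\item the minimum area, height, or length of the shorter side within $n^{1-\eps}$;
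\item the minimum perimeter or length of the longer side within $n^{1/2-\eps}$.
\end{enumerate}
The ratios $O(n)$ and $O(\sqrt n)$, respectively, are achieved in linear time.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\eps/5$ in place of $\eps$, taking $\alpha=1$ for (1) and $\alpha=1/2$ for (2). He's algorithm \cite{He93} returns a dual whose sides are $O(n)$. Every layout has area at least $n$, both sides at least $1$, and a side of length at least $\sqrt n$.
\end{proof}

A {\em rectangular drawing} of a plane graph is a planar grid drawing in which every edge is a horizontal or vertical segment and every face is bounded by a rectangle. Such a drawing can be found in linear time when it exists \cite{RNG04}, and an orthogonal drawing of a plane graph with the fewest bends can be found in polynomial time \cite{Tam87}. Finding a small one is another matter.

\begin{corollary}
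The hardness bounds of Corollary \ref{cor:approx} hold for rectangular drawings of plane graphs of maximum degree three. They also hold for bend-minimum orthogonal drawings of such plane graphs.
\end{corollary}
\begin{proof}
The junction graph $G^\circ$ has $2n-6$ nodes. Four have degree two and lie on the outer face, and the rest have degree three. Every floorplan of $G$ is a rectangular drawing of $G^\circ$, so the minimum number of bends is zero.

Conversely, in a bend-free orthogonal drawing, an angle of $270^\circ$ can occur only at a node of degree two. The outer face needs four more such angles than it has right angles. So it receives all four and is bounded by a rectangle, and no inner face has a reflex angle. The drawing is therefore a floorplan of $G$, up to rotation.
\end{proof}

\begin{corollary}
Fix $\gamma>0$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$, no polynomial-time algorithm approximates the minimum area of a rectangular dual within $n/2^{(\log n)^{1/2+\gamma}}$.
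\end{corollary}
\begin{proof}
Choose a constant $c$ with $(c+1)/(2c+1)<1/2+\gamma$. In the proof of Theorem \ref{thm:main}, take $d=\lceil(\log K)^c\rceil$, $a=d$, and $b=0$. Then $\log N=\Theta((\log K)^{c+1})$ and $\log n=\Theta((\log K)^{2c+1})$, so the reduction takes quasi-polynomial time. The areas in the two cases differ by a factor of at least $N^{2d}/N^{d+4}\ge n/N^6$. For large $K$ we have $N^6<2^{(\log n)^{1/2+\gamma}}$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have determined the polynomial approximability of the area, height, and perimeter of rectangular duals. Unless $\mathrm{P}=\mathrm{NP}$, the classical linear-time constructions, which make no attempt to optimize, achieve the best possible exponents. The hardness needs neither gaps nor a choice of embedding.

Several questions remain. Our triangulations have vertices of high degree and many separating 4-cycles, and both are used to keep the cells upright. Do good approximations exist for duals of bounded-degree graphs, or of graphs with no separating 4-cycle? Can any ratio $o(n)$ be achieved for the area? Finally, our methods say nothing about trees, for which the $O(\log n)$-approximation of \cite{BGPV08} may well be improvable.

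\appendix
\section{Proof of Lemma \ref{lem:cycle}}
\label{app:proofs}

\begin{proof}
Three pairwise adjacent rectangles have a common point, because their projections on each axis are pairwise intersecting intervals. Their three contact segments meet at that point and form a T.

Draw $G$ by joining the center of each rectangle to the midpoints of its contact segments. Each 3-cycle then encloses a region around its T-junction that contains no vertex and is covered by the three rectangles. Since $G$ is 3-connected, Whitney's theorem shows that this drawing has the same facial cycles as the given embedding. The triangles are bounded faces, so the outer face is $L,T,R,B$, and there is no gap inside it.

No chord of $C$ lies inside $C$, since otherwise $C$ would enclose two faces and no vertex. The rectangles inside $C$ therefore fill a simple rectilinear polygon whose boundary consists of four paths, one shared with each vertex of $C$. A convex corner of this polygon cannot lie in the interior of one of the paths, because a rectangle has no angle of $270^\circ$. So the polygon has at most four convex corners. Every simple rectilinear polygon has four more convex corners than reflex ones. Hence the polygon is a rectangle, and the four paths are its sides.
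\end{proof}

\end{document}
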